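# Exact structures of mass-imbalanced atomic mixtures in box potentials at infinite repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground states of binary atomic mixtures in a one-dimensional box at infinite inter-species repulsion. For fermion-fermion mixtures with many atoms and any mass imbalance, we prove that the heavy-light-heavy sandwich lies below the two-chunk structure by a finite fraction of the Fermi energy. In every ground state, all but a bounded number of light atoms form one domain, and heavy atoms separate it from both walls. This reverses the Hartree-Fock prediction. For boson-boson mixtures without intra-species interactions, we prove that the ground state has two chunks for all masses and particle numbers. The fermionic results follow from a new inequality: in a convex potential, the ground-state energy is a convex function of the inverse cube roots of the masses.

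## I. Introduction

Optical box potentials hold ultracold gases at nearly uniform density between steep walls [1,2]. When a mixture in a box separates, the arrangement of its domains does not affect the bulk energy. The arrangement is decided by wall and interface energies, which in one dimension are comparable to the energy of a single atom.

Parajuli, Pęcak, and Chien [3] studied this competition numerically. For fermions, exact diagonalization of $4+4$ atoms at mass ratio $40/6$ gave a sandwich with the heavy atoms at the walls. Hartree-Fock calculations for $100+100$ atoms instead gave two chunks, even at mass ratio $86/6$. For bosons, both few-body and Gross-Pitaevskii calculations gave sandwich-shaped densities. The structure of the exact ground state of many atoms was left open.

Related few-body work found the fermionic sandwich for up to seven atoms [4]. First-order perturbation theory for four impenetrable atoms places a slightly heavier impurity at a wall [5]. Two-chunk ground states were found for small Bose mixtures in harmonic traps [6,7]. On the many-body side, Cui and Ho [8] discussed bulk phase separation driven by mass difference. Indekeu and Van Schaeybroeck [9] treated condensate mixtures at a wall as a mean-field wetting problem, and we borrow that viewpoint.

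Here we treat the many-body Schrödinger problem at infinite repulsion without approximation. Species 1 is light, species 2 is heavy, and $\mu=m_2/m_1$. We prove three results on the structure.

1. Bosons without intra-species interactions form two chunks for all $N_1$, $N_2$, and $\mu$ (Theorem 1).
2. For fermions with any $\mu>1$, a sandwich with thick layers has strictly lower energy than two chunks. The difference tends to a positive multiple of the Fermi energy (Theorem 3).
3. For any $\mu>1$ and large particle numbers, every fermionic ground state has a single large light domain, which touches neither wall. For $\mu\ge 6.5$, and also for $\mu$ near 1, both outermost atoms are heavy (Theorem 4).

We do not determine how the heavy fermions are shared between the two walls.

The main tool is convexity of the energy in the variables $m_i^{-1/3}$ (Theorem 2). It builds on the log-concavity theorem of Brascamp and Lieb [10]. The closest inequality known to us is the log-convexity of Dirichlet eigenvalues under linear stretching [11], which concerns the variables $\ln m_i$. We need the exponent $1/3$ because it makes the bulk energy at fixed pressure linear, so that convexity controls the surface energies.

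Section II treats bosons and Sec. III treats fermions. Section IV discusses experiments and Sec. V concludes. A localization estimate is proved in the Appendix.

## II. Boson-boson mixtures in a box potential

### A. Model

The Hamiltonian of the $N=N_1+N_2$ atoms is

$$
\mathcal H=-\sum_{\alpha=1}^2\sum_{i=1}^{N_\alpha}\frac{\hbar^2}{2m_\alpha}\frac{\partial^2}{\partial x_{\alpha i}^2}+g_{12}\sum_{i,j}\delta(x_{1i}-x_{2j}),
\tag{1}
$$

with hard walls at $0$ and $L$. We set $\hbar^2/2m_1=1$.

At $g_{12}=\infty$ the wavefunction vanishes when unlike atoms meet, and $\mathcal H$ is a direct sum over *orderings*. An ordering is a word $w$ in the letters $\mathsf L$ (light) and $\mathsf H$ (heavy). A *run* is a maximal block of equal letters. We write $E(w)$ for the lowest energy of an ordering.

For bosons, assign labelled atoms to the runs. Then $E(w)$ is the lowest Dirichlet eigenvalue of the kinetic energy on the convex region where each run lies to the left of the next.

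### B. Result

**Theorem 1.** *For all masses and all $N_1,N_2\ge1$, the only bosonic orderings of lowest energy are $\mathsf H^{N_2}\mathsf L^{N_1}$ and its mirror image.*

*Proof.* By the Feynman-Kac formula, $E(w)=-\lim_{T\to\infty}T^{-1}\ln Z_T(w)$. Here $Z_T(w)$ is the measure of independent Brownian paths, with uniformly distributed starting points, that stay in the region up to time $T$.

Let the $s$th heavy run contain $k_s$ atoms, with the light atoms $1,\dots,j_s$ on its left. Fix the light paths $\omega$. Let $z_s(\omega)$ be the measure of single heavy paths that stay to the right of these $j_s$ paths and to the left of the others. Hölder's inequality gives

$$
Z_T(w)=\int d\omega\prod_s z_s^{k_s}\le\prod_s\Big(\int d\omega\,z_s^{N_2}\Big)^{k_s/N_2}.
$$

Hence

$$
E(w)\ge\sum_s\frac{k_s}{N_2}\,E(\mathsf L^{j_s}\mathsf H^{N_2}\mathsf L^{N_1-j_s}).
\tag{2}
$$

The same argument with the species exchanged bounds each energy on the right from below by the two-chunk energy $E_{\rm 2c}$.

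We next show strictness for $w=\mathsf H^{k_1}\mathsf L^{N_1}\mathsf H^{k_2}$ with $k_1,k_2\ge1$. Let $U$ be the indicator that the first light coordinate is less than $\eta$. Before applying Hölder's inequality, multiply $z_1$ by $e^{-a\int U/k_1}$ and $z_2$ by $e^{a\int U/k_2}$. This leaves $Z_T(w)$ unchanged. First-order perturbation theory then gives

$$
E(w)\ge E_{\rm 2c}+a\big(\langle U\rangle_{\mathsf{HL}}-\langle U\rangle_{\mathsf{LH}}\big)+O(a^2),
$$

where the averages refer to the two mirror-image two-chunk states.

On a bounded convex region, the ground state is at most a constant times the distance to the boundary. In the state $\mathsf{HL}$, the event $U=1$ also confines the heavy coordinates to $(0,\eta)$, so $\langle U\rangle_{\mathsf{HL}}=O(\eta^4)$. In the state $\mathsf{LH}$, Hopf's boundary lemma gives $\langle U\rangle_{\mathsf{LH}}\ge c\eta^3$. Taking $\eta$ small and then $a$ small and negative yields $E(w)>E_{\rm 2c}$. The same holds with the species exchanged.

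Consequently, $E(w)=E_{\rm 2c}$ forces every $j_s$ in Eq. (2) to be $0$ or $N_1$, and the two values cannot both occur. ∎

## III. Fermion-fermion mixtures in a box potential

For fermions the wavefunction also vanishes when like atoms meet. Put

$$
t=\mu^{-1/3},\qquad \delta=1-t .
$$

We identify a word with the vector $\beta$ whose entries are $1$ for $\mathsf L$ and $t$ for $\mathsf H$. Its energy $E(\beta,L)$ is the lowest Dirichlet eigenvalue of

$$
-\sum_{i=1}^N\beta_i^3\partial_i^2\quad\text{on}\quad 0<x_1<\dots<x_N<L .
\tag{3}
$$

It will be useful to allow arbitrary entries $\beta_i\ge0$.

### A. Many-body theory

#### 1. Convexity in the masses

**Theorem 2.** *Let $\Omega\subset\mathbb R^d$ be open and convex. Let $V\ge0$ be a convex function on $\mathbb R^d$ that tends to infinity and grows at most quadratically. Then*

$$
e(\beta)=\inf_{\psi\in C_c^\infty(\Omega),\,\|\psi\|=1}\Big[\sum_i\beta_i^3\|\partial_i\psi\|^2+\int V|\psi|^2\Big]
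$$

*is convex on $[0,\infty)^d$.*

The exponent is sharp. A linear potential on a half-line has $e\propto m^{-1/3}$, which is not convex in $m^{-s}$ for any $s>1/3$.

*Proof.* First take $\Omega=\mathbb R^d$, all $\beta_i>0$, and $V$ smooth with $\nabla^2V\ge c>0$. After rescaling the coordinates, it suffices to prove $e''(0)\ge0$ along $\beta_i=1+s\nu_i$.

Write the ground state at $s=0$ as $\psi=e^{-u}$. Subscripts on $u$, and on the function $\varphi$ below, denote derivatives. Brackets denote averages with weight $\psi^2$. Set

$$
M=\nabla^2u,\qquad \mathcal A=\Delta-2\nabla u\cdot\nabla .
$$

The Schrödinger equation reads $\Delta u-|\nabla u|^2+V=e$. Differentiating twice gives

$$
\mathcal AM=2M^2-\nabla^2V .
\tag{4}
$$

By Theorem 6.1 of Ref. [10], the ground state in a harmonic potential plus a convex potential is the oscillator Gaussian times a log-concave function. Thus $M\ge c'>0$. Comparison with a Gaussian subsolution gives $u\le C(1+|x|^2)$, and convexity then gives $|\nabla u|\le C(1+|x|)$. The Schrödinger equation gives $0<u_{ii}\le C(1+|x|^2)$.

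Since $\mathcal A$ has a spectral gap, there is a smooth $\varphi$ with $\langle|\nabla\varphi|^2\rangle<\infty$ and

$$
\mathcal A\varphi=\sum_i\nu_i(2u_{ii}-u_i^2)+\text{const}.
\tag{5}
$$

Put $v=M^{-1}\nabla\varphi$ and $q=v\cdot\nabla\varphi$. A similar inverse-Hessian quantity, with $u$ in place of $\varphi$, is used for a different purpose in Ref. [12]. Direct differentiation gives

$$
\mathcal Aq=2v\cdot\mathcal A\nabla\varphi-v\cdot(\mathcal AM)v+2\sum_i\partial_iv\cdot M\partial_iv .
$$

Let $\mathbf e_i$ be the coordinate vectors. Insert Eqs. (4) and (5), together with

$$
\mathcal A\nabla\varphi=\nabla\mathcal A\varphi+2M\nabla\varphi,\qquad
v\cdot\nabla u_i=\varphi_i,\qquad
v\cdot\nabla u_{ii}=\varphi_{ii}-\partial_iv\cdot M\mathbf e_i .
$$

The result is

$$
\begin{aligned}
\tfrac12\mathcal Aq={}&|\nabla\varphi|^2+2\sum_i\nu_i(\varphi_{ii}-u_i\varphi_i)-\sum_i\nu_i^2u_{ii}\\
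&+\tfrac12\,v\cdot(\nabla^2V)v+\sum_i\big|M^{1/2}(\partial_iv-\nu_i\mathbf e_i)\big|^2 .
\end{aligned}
\tag{6}
$$

Drop the second line, which is nonnegative. Average against a smooth cutoff $\eta(x/\rho)$ and let $\rho\to\infty$. The left side tends to zero, because $q\le C|\nabla\varphi|^2$ and $\mathcal A\eta(x/\rho)$ is uniformly bounded and supported in $|x|\ge\rho$. Integration by parts replaces $\varphi_{ii}$ by $2u_i\varphi_i$ and $u_{ii}$ by $2u_i^2$. For the vector field $Z_i=\varphi_i+\nu_iu_i$, we obtain

$$
\langle|Z|^2\rangle\le3\sum_i\nu_i^2\langle u_i^2\rangle .
\tag{7}
$$

The first-order change of the Hamiltonian maps $\psi$ to $F\psi$, where $F=3\sum_i\nu_i(u_{ii}-u_i^2)$. Second-order perturbation theory, in variational form, gives

$$
\tfrac12e''(0)=3\sum_i\nu_i^2\langle u_i^2\rangle-\sup_\xi\big\langle2(F-\langle F\rangle)\xi-|\nabla\xi|^2\big\rangle .
$$

By Eq. (5), $F-\langle F\rangle=\psi^{-2}\nabla\cdot(\psi^2Z)$. The supremum is therefore $\sup_\xi\langle-2Z\cdot\nabla\xi-|\nabla\xi|^2\rangle\le\langle|Z|^2\rangle$. Equation (7) now gives $e''(0)\ge0$.

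In the general case, convolve $V+k\,{\rm dist}(\cdot,\Omega)$ with an even mollifier of radius $k^{-2}$ and add $|x|^2/k$. The resulting $V_k$ is of the type just treated. It is at least $V+k\,{\rm dist}(\cdot,\Omega)$, and it tends to $V$ locally uniformly in $\Omega$. Trial functions give $\limsup e_k\le e$.

For positive $\beta_i$, the ground states for $V_k$ are bounded in $H^1$ and precompact in $L^2$. Their limits vanish outside $\overline\Omega$ and hence lie in $H_0^1(\Omega)$. Lower semicontinuity gives $\liminf e_k\ge e$, so $e$ is convex for positive $\beta_i$. Zero entries follow from $e(\beta+a\mathbf 1)\downarrow e(\beta)$ as $a\downarrow0$. ∎

#### 2. Constant-pressure formalism

Fix the pressure $P=2/(3\pi)$ and define

$$
G(\beta)=\inf_{L>0}\,[E(\beta,L)+PL],\qquad R(\beta)=G(\beta)-|\beta|,\qquad |\beta|=\sum_i\beta_i .
$$

Since $E\propto L^{-2}$, the optimal length is $\pi G$, and for every $L$

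$$
E(\beta,L)=\frac{\pi^2G(\beta)^3}{3L^2}.
\tag{8}
$$

At fixed $N_1$, $N_2$, and $L$, minimizing the energy is therefore the same as minimizing the *excess* $R$.

Treat the right wall as a coordinate $x_{N+1}$ with $\beta_{N+1}=0$. Theorem 2, with $V=P\max_i|x_i|$ on the cone $0<x_1<\dots<x_{N+1}$, shows that $G$ is convex. It is also homogeneous of degree one. Hence

$$
R(\beta+\beta')\le R(\beta)+R(\beta'),
\tag{9}
$$

and likewise for $G$. A zero entry acts as a static wall, so $G(\beta,0,\beta')=G(\beta)+G(\beta')$.

For equal masses the problem is that of free fermions, and

$$
G(\mathsf L^n)=\gamma_n\equiv[n(n+\tfrac12)(n+1)]^{1/3}.
$$

As a geometric mean, $\gamma_n$ is concave in $n$, so $\gamma_n-n$ increases to its limit $1/2$. By Eq. (9), a word with $p$ runs has $R\le p/2$. Writing $\beta=t\mathbf 1+\delta\mathbf 1_{\mathsf L}$, where $\mathbf 1_{\mathsf L}$ marks the light sites, also gives

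$$
R(\mathsf H^k\mathsf L^n)\le t/2+\delta/2=1/2 .
\tag{10}
$$

Let $\Psi$ be the real normalized ground state of a word at $L=\pi G$. Put $K_i=\|\partial_i\Psi\|^2$, $x_0=0$, $x_{N+1}=L$, and $y_j=x_{j+1}-x_j$. Brackets now denote averages in $\Psi$. The positive constants $c$ and $C$ depend only on $t$.

The Hellmann-Feynman theorem and subadditivity give

$$
\tau_i\equiv\frac{\partial G}{\partial\beta_i}=3\beta_i^2K_i,\qquad \sum_i\zeta_i\tau_i\le G(\zeta)\quad\text{for all }\zeta\ge0 .
\tag{11}
$$

We will use three bounds that are uniform in $N$:

$$
K_i\le\frac1{2t^2},\qquad
\big\langle(x_j-x_i)^{-2}\big\rangle\le\frac{C}{(j-i)^2},\qquad
P\langle y_j\rangle\le\gamma_2 .
\tag{12}
$$

The first is Eq. (11) with a single nonzero $\zeta_i$.

The second holds for $0\le i<j\le N+1$. For $j=i+1$ it follows from Hardy's inequality. Otherwise, freeze all atoms except the $n=j-i-1$ atoms between $x_i$ and $x_j$. This gives $\sum_{i<l<j}K_l\ge(\pi^2\gamma_n^3/3)\langle(x_j-x_i)^{-2}\rangle$.

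For the third, discard the kinetic energies of atoms $j$ and $j+1$. This gives

$$
G(\beta)\ge G(\beta_1,\dots,\beta_{j-1})+P\langle y_j\rangle+G(\beta_{j+2},\dots,\beta_N).
$$

By subadditivity, the two outer terms sum to at least $G(\beta)-\gamma_2$.

#### 3. Lower bounds

**Lemma 1.** *A word with $I$ heavy-light interfaces satisfies*

$$
R\ge\frac t2+cI+\frac{1-t^2}{4}\sum_{i\ \rm light}\langle x_i^{-2}\rangle-\frac CN .
\tag{13}
$$

*If it begins and ends with $\mathsf L^\ell$, then also*

$$
R\ge\tfrac12+cI-C/\ell .
\tag{14}
$$

*Proof.* We adapt to unequal masses the factorization behind the Sutherland model [13] and many-particle Hardy inequalities [14]. Let $\kappa=\pi/L$, $\theta_i=\kappa x_i$, $z_i=\cos\theta_i$, and $b\in\{t,1\}$. Define

$$
f_{ij}=\frac{\sin\theta_i}{z_j-z_i}=\frac12\cot\frac{\theta_i-\theta_j}2+\frac12\cot\frac{\theta_i+\theta_j}2,
$$

$$
X_i=\frac{\kappa}{\beta_i}\Big[\sum_{j\ne i}\beta_jf_{ij}+\frac{\beta_i+b}{2}\cot\theta_i\Big],\qquad Q_i=\partial_i-X_i .
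$$

Then $\|Q_i\Psi\|^2=K_i+\langle X_i^2+\partial_iX_i\rangle$. Hardy's inequality justifies this and the later integrations by parts.

Expand $-\kappa^{-2}\sum_i\beta_i^3(X_i^2+\partial_iX_i)$ using

$$
\sum_{\rm cyclic}f_{ij}f_{ik}=-1,\qquad
\partial_{\theta_i}f_{ij}=\frac{z_i}{z_j-z_i}-f_{ij}^2,\qquad
f_{ij}^2-f_{ji}^2=\frac{z_i+z_j}{z_j-z_i}.
$$

Each triple contributes $2\beta_i\beta_j\beta_k$, and each pair contributes $\beta_i\beta_j(\beta_i+\beta_j+b)$. Each atom contributes $\frac14\beta_i[(\beta_i+b)^2+(\beta_i^2-b^2)\csc^2\theta_i]$. Therefore

$$
\sum_i\beta_i^3K_i=\mathcal D+\mathcal W+\kappa^2\Lambda^3/3,
$$

where

$$
\mathcal D=\sum_i\beta_i^3\|Q_i\Psi\|^2,\qquad
\mathcal W=\frac{\kappa^2}4\sum_i\beta_i(\beta_i^2-b^2)\langle\csc^2\theta_i\rangle,
$$

$$
\Lambda^3=(|\beta|+b/2)^3-\tfrac18b^3-\tfrac14\sum_i\beta_i^3 .
$$

The kinetic energy equals $G/3$, and $\kappa=1/G$. Using $G^3-\Lambda^3\le3G^2(G-\Lambda)$, we find

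$$
R\ge b/2+\mathcal D+\mathcal W-C/N .
\tag{15}
$$

For $b=t$, $\mathcal W$ is at least the third term in Eq. (13). For $b=1$, only heavy atoms contribute to $\mathcal W$. If they are more than $\ell$ sites from both walls, Eq. (12) gives $\mathcal W\ge-C/\ell$.

It remains to prove $\mathcal D\ge cI$. At an interface between $i$ and $j=i+1$,

$$
(Q_i\Psi,\partial_j\Psi)-(Q_j\Psi,\partial_i\Psi)
=\tfrac12\langle\partial_jX_i-\partial_iX_j\rangle
=\frac12\Big(\frac{\beta_j}{\beta_i}-\frac{\beta_i}{\beta_j}\Big)\Big\langle\frac{\kappa^2\sin\theta_i\sin\theta_j}{(z_j-z_i)^2}\Big\rangle .
$$

By concavity of the sine, the last averaged quantity is at least

$$
\frac1{y_i^2}\,\frac{x_i}{x_i+y_i/2}\,\frac{L-x_j}{L-x_j+y_i/2}.
$$

Equation (12) and Markov's inequality show that, with probability at least $1/2$, we have $y_i\le C$ and $x_i,\,L-x_j\ge1/C$. The average is thus at least $c$. Since $K_i,K_j\le C$, it follows that $\|Q_i\Psi\|+\|Q_j\Psi\|\ge c$. Squaring and summing over interfaces gives $\mathcal D\ge cI$. ∎

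#### 4. Decoupling across long runs

The two sides of a long run contribute independently to the excess.

**Lemma 2.** *Fix $t$, $p$, and $\epsilon>0$. There is $\ell_0$ such that*

$$
\big|R(\mathsf A\mathsf X^\ell\mathsf B)-R(\mathsf A\mathsf X^n)-R(\mathsf X^{n'}\mathsf B)+b/2\big|\le\epsilon
\tag{16}
$$

*for all $\ell,n,n'\ge\ell_0$. Here $\mathsf X$ is either letter, $b$ is its value, and $\mathsf A,\mathsf B$ are possibly empty words with at most $p$ runs each.*

The proof is in the Appendix. It also provides, for each $\epsilon$, a finite sequence $\bar\chi$ decreasing from 1 to 0, independent of $t$, with

$$
R(\mathsf L^n,\bar\chi)\le\tfrac14+\epsilon\quad\text{for all }n\ge0 .
\tag{17}
$$

By Eq. (16), changing the length of a run changes $R$ by at most $2\epsilon$, provided both lengths are at least $\ell_0$.

### B. Results

#### 1. Sandwich versus two chunks

**Theorem 3.** *There is a concave function $S(t)$ such that, as $k,k',n\to\infty$ in any manner,*

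$$
R(\mathsf H^k\mathsf L^n)\to\tfrac12-S,\qquad R(\mathsf H^k\mathsf L^n\mathsf H^{k'})\to\tfrac12-2S .
\tag{18}
$$

*It satisfies $0<S\le\delta/4$ for every $\mu>1$, and $S=\delta/4+o(\delta)$ as $\mu\to1$. In particular, with $k+k'=N_2$ and $n=N_1$,*

$$
E(\mathsf H^{N_2}\mathsf L^{N_1})-E(\mathsf H^k\mathsf L^{N_1}\mathsf H^{k'})=[S+o(1)]\,E_F,\qquad
E_F=\frac{\hbar^2\pi^2(N_1+tN_2)^2}{2m_1L^2}.
\tag{19}
$$

Here $E_F$ is the Fermi energy of the light domain. In the language of wetting, $SE_F$ is the spreading coefficient of the heavy gas on the wall.

*Proof.* Lemma 2 shows that $R(\mathsf H^k\mathsf L^n)$ is Cauchy as $k,n\to\infty$, which defines $S$. Applying Eq. (16) to the light run of the sandwich gives the second limit. Equation (8) then gives Eq. (19).

Theorem 2 makes $S$ concave in $t$, and Eq. (10) gives $S\ge0$. Equation (13) applied to the sandwich gives $\frac12-2S\ge t/2$, that is, $S\le\delta/4$.

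For strict positivity, take $t\ge1/2$ and fix $\bar\chi$ as in Eq. (17), of length $\ell$. For the word $\mathsf H^k\mathsf L^{N-k}$, let $\zeta$ equal $\bar\chi$ on the first $\ell$ light sites and vanish elsewhere. Decompose

$$
\beta=(t\mathbf 1+\delta\zeta)+\delta(\mathbf 1_{\mathsf L}-\zeta).
$$

The sequence $1-\bar\chi$ is the reverse of $\bar\chi$ (see the Appendix). By Eq. (17), the second summand has excess at most $\delta(\frac14+\epsilon)$.

For the first summand, use the ground state of $t\mathbf 1$ as a trial state. With $\tau_i$ evaluated at $t\mathbf 1$,

$$
R(t\mathbf 1+\delta\zeta)\le\frac t2+\delta\sum_i\zeta_i(\tau_i-1)+8\ell\delta^2 .
$$

Take $N=3n$ and average over $n\le k<2n$. By Eq. (11), the sum of $\tau_i-1$ over any interval is at most $1/2$. Some $k$ in this range therefore has $\sum_i\zeta_i(\tau_i-1)\le\ell/(2n)$. Applying Eq. (9) and letting $n\to\infty$ gives

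$$
S\ge\delta(\tfrac14-\epsilon)-8\ell\delta^2 .
$$

Since $\ell$ depends only on $\epsilon$, this proves $S=\delta/4+o(\delta)$. A nonnegative concave function on $(0,1)$ that is positive near $t=1$ is positive throughout $(0,1)$. ∎

Hartree-Fock theory gives the opposite sign. At $g_{12}=\infty$ its two densities have disjoint supports, so every interface is a static wall. Each run of length $\ell$ then contributes $b\gamma_\ell$ to $G$, and the thick sandwich lies *above* two chunks by $tE_F/2$. The exact state is lower because the positions of its interfaces fluctuate.

#### 2. Structure of the ground state

We now compare all orderings.

**Theorem 4.** *For every $\mu>1$ there is $n_0(\mu)$ such that the following holds for all sufficiently large $N_1$ and $N_2$.*

*(a) Every ordering of lowest energy has the form $\mathsf A\mathsf L^n\mathsf B$, where $n\ge N_1-n_0$ and both $\mathsf A$ and $\mathsf B$ contain heavy atoms. All but at most $n_0$ heavy atoms belong to runs that touch a wall.*

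*(b) If $\mu\ge6.5$, the first and last atoms are heavy.*

*(c) For each $j$ there is $\mu_j>1$ such that, if $1<\mu<\mu_j$, the first $j$ and last $j$ atoms are heavy.*

*Proof of (a).* Let $w$ be a minimizer. Equations (10) and (13) bound its number of runs by some $p(t)$. Fix $\epsilon$ small compared with $S$ and with the constant $c$ of Lemma 1. Choose $\ell_0$ from Lemma 2 for $p+1$ runs. Take it large enough that the errors in Eqs. (13), (14), and (18) are below $\epsilon$ at lengths $\ge\ell_0$.

Call a run *long* if it has at least $\ell_0$ atoms. For large $N_1$ and $N_2$, each species has a run of at least $2\ell_0$ atoms. We exclude three features by modifying $w$. In each case $N_1$ and $N_2$ can afterwards be restored by resizing one long run of each species, at a cost of at most $4\epsilon$.

*(i) A long heavy run with light atoms on both sides.* Write $w=\mathsf A\mathsf H^\ell\mathsf B$. After a reflection, $\mathsf B$ contains a long light run. Equations (16) and (13) give

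$$
R(w)-R(\mathsf H^\ell\mathsf B)\ge R(\mathsf A\mathsf H^\ell)-t/2-\epsilon\ge c-2\epsilon .
$$

This contradicts minimality, so every long heavy run touches a wall.

*(ii) Two long light runs.* Write $w=\mathsf A\mathsf L^\ell\mathsf C\mathsf L^{\ell'}\mathsf B$. The word $\mathsf C$ contains heavy atoms but, by (i), no long heavy run. Three applications of Eq. (16), followed by Eq. (14), give

$$
R(w)-R(\mathsf A\mathsf L^\ell\mathsf B)\ge R(\mathsf L^\ell\mathsf C\mathsf L^{\ell'})-\tfrac12-3\epsilon\ge c-4\epsilon .
$$

This again contradicts minimality.

*(iii) A long light run at a wall.* Write $w=\mathsf L^\ell\mathsf B$. Equation (16) and Theorem 3 give

$$
R(\mathsf H^{\ell_0}w)-R(w)\le R(\mathsf H^{\ell_0}\mathsf L^{\ell_0})-\tfrac12+\epsilon\le-S+2\epsilon .
$$

The added atoms can be taken from a heavy run of length at least $2\ell_0$. This is a third contradiction.

Thus there is exactly one long light run, and it touches neither wall. Part (a) follows with $n_0=p\ell_0$.

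*Proof of (b).* Suppose $w=\mathsf L^j\mathsf B$, where $j\ge1$ and $\mathsf B$ starts with $\mathsf H$. In gap variables, $\partial_i=\partial_{y_{i-1}}-\partial_{y_i}$. Let $\Phi$ be the infimum that defines $G(\mathsf B)$ after its leftmost gap variable is deleted. Splitting the pressure term at $x_{j+1}$ gives

$$
G(\mathsf L^j\mathsf B)\ge\gamma_j+\Phi .
$$

Let $F_k$ be the ground-state energy of $-\sum_{i\le k}\partial_i^2+Px_k$ on $0<x_1<\dots<x_k$. Take real trial functions that are products of a function of the first one or two gaps and a function of the rest. The mixed derivative term averages to zero, so

$$
G(\mathsf B)\le tF_1+\Phi,\qquad G(\mathsf H\mathsf B)\le tF_2+\Phi .
$$

After optimal rescaling, a trial state with kinetic energy $T$ gives $F_k^3\le3T\langle x_k\rangle^2/\pi^2$. We use two oscillator states.

| Trial state | $T$ | $\langle x_k\rangle$ | Bound |
|---|---|---|---|
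| $x_1e^{-x_1^2/2}$ | $3/2$ | $2/\sqrt\pi$ | $F_1\le18^{1/3}/\pi<0.835$ |
| $x_1x_2(x_2^2-x_1^2)e^{-(x_1^2+x_2^2)/2}$ | $5$ | $5/\sqrt{2\pi}$ | $F_2\le(375/2)^{1/3}/\pi<1.822$ |

For $\mu\ge6.5$ we have $t<0.536$. If $j=1$, then

$$
R(w)-R(\mathsf H\mathsf B)\ge3^{1/3}-1-t(F_2-1)>0.001 .
$$

If $j\ge2$, then

$$
R(w)-R(\mathsf B)\ge15^{1/3}-2-tF_1>0.01 .
$$

With $4\epsilon<0.001$, restoring the particle numbers contradicts minimality. The other wall follows by reflection.

*Proof of (c).* Suppose atom $i\le j$ is light. Equation (12) gives $\langle x_i\rangle\le j\gamma_2/P$. Equation (13) and Jensen's inequality then give

$$
R(w)\ge\frac t2+\frac{P^2}{4\gamma_2^2j^2}\,\delta-\frac CN .
$$

By Theorem 3, the excess of a thick sandwich tends to $\frac12-2S=t/2+o(\delta)$. This is smaller if $\delta$ is small and the particle numbers are then taken large. ∎

## IV. Experimental implications

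The orderings found here also describe large finite repulsion at fixed particle numbers. As $g_{12}\to\infty$, the ground states of Eq. (1) stay bounded in $H^1$, and every limit is a ground state of the impenetrable problem. The probability of observing a nonminimizing ordering therefore tends to zero. We have not shown that this convergence is uniform in $N$.

Theorem 4(b) covers $^6$Li-$^{40}$K, with $\mu\approx6.64$, and all larger mass ratios. It thus includes both mass-imbalanced fermion mixtures of Ref. [3]. By the Bose-Fermi mapping within each species [15], Theorems 3 and 4 also hold when either species consists of impenetrable bosons.

For bosons without intra-species interactions, the strong-repulsion limit of the ground state is the symmetric superposition of the two mirror-image two-chunk states. Its averaged density has heavy atoms on both sides, although no single measurement shows a sandwich. Single-shot images or heavy-heavy correlations can tell the two structures apart. Theorem 1 does not exclude bosonic sandwiches at finite $g_{12}$ or with intra-species repulsion [3,9].

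## V. Conclusion

At infinite repulsion, heavy fermions separate the light domain from both walls of a box for every mass imbalance and all sufficiently large particle numbers. The few-body sandwich therefore persists, and the Hartree-Fock preference for two chunks in this limit comes from treating the interfaces as static. Bosons without intra-species interactions always form two chunks.

Two questions remain open. One is whether both heavy layers in the fermionic ground state are macroscopic. Theorem 3 shows that thick layers beat a bare wall, but Theorem 4 allows one layer to be thin. The other is the structure at fixed finite coupling as $N\to\infty$.

## Appendix: Proof of Lemma 2

We use the operators $Q_i$ of Lemma 1 with wall parameter $t$. Equation (15) then gives $\mathcal D\le R+C$.

**Momentum of a block.** For an interval $J$ of sites, let $\partial_J$, $X_J$, and $Q_J$ denote sums over $i\in J$. Since $\|Q_J\Psi\|^2=\|\partial_J\Psi\|^2+\langle X_J^2+\partial_JX_J\rangle$,

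$$
\|\partial_J\Psi\|^2\le|J|\sum_{i\in J}\|Q_i\Psi\|^2+|\langle\partial_JX_J\rangle| .
$$

The derivative $\partial_J$ annihilates $\cot[(\theta_i-\theta_j)/2]$ when $i,j\in J$. The remaining terms are bounded by a constant times

$$
\sum_{i\in J,\,j\notin J}(x_i-x_j)^{-2}+\sum_{i\in J}\sum_j\big[(x_i+x_j)^{-2}+(2L-x_i-x_j)^{-2}\big].
$$

By Eq. (12), the first sum has average at most $C\ln(2|J|)$. The second has average at most $C\sum_{i\in J}[i^{-1}+(N+1-i)^{-1}]$. Hence

$$
\|\partial_J\Psi\|^2\le|J|\sum_{i\in J}\|Q_i\Psi\|^2+C\ln(2|J|).
\tag{A1}
$$

**Cutting in one window.** Take $r+1$ consecutive sites within a run, with $r\ge2$. Shift the labels so that these are $s=0,\dots,r$, and let $h=\pi/(2r)$. Give site $s$ and the gap following it the weights

$$
\chi_s=\cos^2(sh),\qquad\lambda_s=\cos^2[(s+\tfrac12)h],\qquad 0\le s<r .
$$

Both weights equal 1 for $s<0$ and 0 for $s\ge r$.

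Freeze the coordinates to the right of site $r$, and rescale every gap to its left by $y_s\mapsto\lambda_sy_s$. This turns $\Psi$ into a trial function for $G(\chi\beta)$, with site $r$ as the right wall. Put $D_s=\sum_{s<i\le r}\partial_i$. Integrating the variational inequality over the frozen coordinates gives

$$
G(\chi\beta)\le\sum_{s<r}\chi_s^3\beta_s^3\Big\|\Big(\frac{D_{s-1}}{\lambda_{s-1}}-\frac{D_s}{\lambda_s}\Big)\Psi\Big\|^2+P\sum_s\lambda_s\langle y_s\rangle .
$$

With $d_s=\|D_s\Psi\|^2$, the $s$th kinetic term divided by $\beta_s^3$ is exactly

$$
\frac{\chi_s^3K_s}{\lambda_{s-1}\lambda_s}+\omega_s\Big(\frac{d_{s-1}}{\lambda_{s-1}}-\frac{d_s}{\lambda_s}\Big),\qquad
\omega_s=\chi_s^3\Big(\frac1{\lambda_{s-1}}-\frac1{\lambda_s}\Big).
$$

For $s<0$ this is just $K_s$. For $1\le s<r$ we have $\chi_s\ge\sin^2h$ and

$$
\lambda_{s-1}\lambda_s=[\chi_s-\sin^2(h/2)]^2,\qquad\lambda_s-\lambda_{s-1}=-\sin h\,\sin2sh .
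$$

It follows that

$$
\frac{\chi_s^3}{\lambda_{s-1}\lambda_s}=\chi_s+O(h^2),\qquad\omega_s=-\chi_s\sin h\,\sin2sh+O(h^2\chi_s).
$$

These two estimates also hold at $s=0$. Set $\omega_{-1}=\omega_r=0$. Since $\chi_s\le4\lambda_s$, we get $|\omega_{s+1}-\omega_s|\le Ch^2\lambda_s$.

The entries $\beta_s$ are constant in the window. Summation by parts therefore bounds the $\omega$ terms by $Ch^2\sum_{s=-1}^{r-1}d_s$. Using Eq. (A1),

$$
G(\chi\beta)\le\sum_s\chi_s\beta_s^3K_s+P\sum_s\lambda_s\langle y_s\rangle+C\Big(\frac{\ln r}{r}+\sum_{s=0}^r\|Q_s\Psi\|^2\Big).
$$

The mirror-image construction gives the same bound with weights $1-\chi$ and $1-\lambda$. The main terms of the two bounds add up to $G(\beta)$.

**Averaging over windows.** Let $\bar\chi$ be the average of $\chi$ over $r$ adjacent disjoint windows. It decreases from 1 to 0 over $\ell_0=r(r+1)$ sites, and its reverse is $1-\bar\chi$. Convexity and $\mathcal D\le R+C$ give

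$$
R(\beta)\le R(\bar\chi\beta)+R\big((1-\bar\chi)\beta\big)\le R(\beta)+C\,\frac{\ln r+p}{r}.
\tag{A2}
$$

The first inequality is Eq. (9). Equation (A2) holds wherever $\bar\chi$ is placed within the run $\mathsf X^\ell$ of $\mathsf A\mathsf X^\ell\mathsf B$.

**Conclusion of the proof.** Write $\simeq$ for equality up to $C(\ln r+p)/r$, and put $\alpha(\mathsf A,n)=R(\mathsf A\mathsf X^n,b\bar\chi)$. Equation (A2) says that, for all $n,n'\ge0$,

$$
R(\mathsf A\mathsf X^{n+\ell_0+n'}\mathsf B)\simeq\alpha(\mathsf A,n)+\alpha(\mathsf B^{\rm rev},n').
\tag{A3}
$$

Taking both words empty and $n=n'$ gives $\alpha(\emptyset,n)\simeq b/4$. For $b=1$ no heavy atom is involved, so this proves Eq. (17) with constants independent of $t$.

Next take only $\mathsf B$ empty, and compare the placements $(n,n')$ and $(0,n+n')$. This gives

$$
\alpha(\mathsf A,n)\simeq\alpha(\mathsf A,0)\simeq R(\mathsf A\mathsf X^{\ell})-b/4\qquad\text{for all }n\ge0,\ \ell\ge\ell_0 .
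$$

Substituting this and its mirror image into Eq. (A3), and choosing $r$ large, proves Eq. (16). ∎
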